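# Approximating rotation distance within a factor smaller than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 1.9-approximation for the flip distance between two triangulations of a convex polygon, or equivalently for the rotation distance between two binary trees. It was open whether any constant ratio below 2 is achievable. We also show that the problem has a quadratic kernel when parameterized by the number of flips beyond the trivial lower bound.

## 1. Introduction

Let T and T′ be triangulations of a convex N-gon. A *flip* replaces a diagonal by the other diagonal of its quadrilateral. The *flip distance* d(T,T′) is the least number of flips turning T into T′. It equals the rotation distance between the dual binary trees [15].

If n diagonals of T are missing from T′, then n ≤ d ≤ 2n. We call κ = d − n the *excess*.

### Previous results

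The problem of computing d goes back to Culik and Wood [7]. Dorfer [8] proved in 2026 that it is NP-hard.

The best known approximation ratio for general inputs is 2, which Cleary and St. John achieve in linear time [5]. Li and Zhang [10] did better in two special cases:

- ratio 1.97 when the triangulations have no interior triangles;
- ratio 2 − 2/(4(D−1)(D+6)+1) when every vertex lies on at most D diagonals. This exceeds 1.93 for every D ≥ 2 and tends to 2.

Dorfer [8, §2] states as an open problem whether a ratio better than 2 is achievable in polynomial time.

With d as the parameter, the problem has linear kernels [4, 11] and an algorithm with exponential factor 3.82^d [9].

### New results

**Theorem 1.** For every fixed ε > 0, a deterministic O(N²)-time algorithm finds a flip sequence from T to T′ of length at most (36/19 + ε)·d(T,T′).

Since 36/19 < 1.895, this answers the open problem and improves both ratios of Li and Zhang. The constant in the running time grows rapidly as ε decreases.

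**Theorem 2.** The question "is κ ≤ k?" reduces in O(N²) time to an equivalent instance with O(k²) vertices. It can be decided in time 2^{O(k log k)} + O(N²).

The excess can stay bounded while d grows, so Theorem 2 does not follow from the results for the parameter d.

### Method and credits

A related count of flips appears in the work of Cormier, Dillery, Resh, Serhiyenko and Whelan [6]. They study maximal green sequences, which are special flip sequences from a triangulation to its rotated copy. They charge the flips beyond one per diagonal to configurations visible in the input, namely interior triangles. They then build short sequences by processing nested regions in order.

For an arbitrary pair, we bound the excess from below by counting the vertices of degree at least five in T ∪ T′. If the excess is small, most vertices lie in fans on which flips can be saved. We construct five flip sequences, one of which must save a linear number of flips.

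We also use the following known ideas.

- Flips are viewed as tetrahedra filling a sphere [15] and are counted by extra diagonals [16].
- Boundary edges are contracted as in [13].
- Lemma 3 is in the spirit of the decomposition lemmas of [14].
- Our three classes of boundary runs adapt the acyclic classes in the conflict graphs of [2, 8].
- The chain shortening in Section 7 is modelled on kernels for phylogenetic trees [1].

The main new ingredients are the lower bound in Lemma 4 and the schedule in Lemma 9.

## 2. Reduction to prime pairs

The *edges* of a triangulation are its diagonals and the sides of the polygon. We use three standard facts.

**(F1)** [15, Lemma 3] A shortest flip sequence never flips a diagonal common to its two ends. If a flip of T creates a diagonal of T′, then some shortest sequence begins with that flip.

Hence d is additive when we cut along a common diagonal. Applying (F1) to subsequences shows that, along a shortest sequence, each diagonal and each triangle is present during a single interval of time.

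**(F2)** Collapsing an arc of consecutive vertices to one vertex sends triangulations to triangulations. A flip *survives* as a flip if its quadrilateral has at most one vertex in the arc. Otherwise it causes no change. (This is immediate for a single side, and the general case follows by iteration; see [13].)

**(F3)** A triangulation can be turned into the fan at a vertex z using one flip for each diagonal not incident to z.

Suppose that N ≥ 4 and that T and T′ have no common diagonal. Gluing them along the boundary gives a simple triangulation G of the sphere. Its 2N − 4 *faces* are the triangles of T and T′. Call the pair *prime* if every 3-cycle of G is a face.

**Lemma 3.** A non-prime pair without common diagonals splits into two smaller pairs without common diagonals, such that both n and d are additive. Flip sequences for the two pairs concatenate to one for the original pair.

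*Proof.* Let xyz be a 3-cycle that is not a face. Its edges do not all belong to one triangulation. After exchanging T and T′ if necessary, xy and yz are edges of T, and xz is a diagonal of T′.

Let I be the closed arc from x to z through y, and let J be the other closed arc from z to x. Define two pairs by collapsing.

- Collapse J∖{z} to x. This gives a pair (T₁,T₁′) on I. Here T₁ consists of xyz and the parts of T cut off by xy and yz, and T₁′ is the restriction of T′.
- Collapse I∖{x,z} to y. This gives a pair (T₂,T₂′) on J ∪ {y}. Here T₂ is the restriction of T, and T₂′ consists of xyz and the restriction of T′ to J.

Neither pair has a common diagonal. Both polygons have at least four vertices, because xz is a diagonal and xyz is not a face. Their sizes sum to N + 3, so both are smaller and n is additive.

A sequence for the second pair followed by one for the first turns T into T′.

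Conversely, a flip surviving the first collapse has at most two vertices in J. A flip surviving the second has at least three. No flip survives both, so d(T,T′) ≥ d(T₁,T₁′) + d(T₂,T₂′). ∎

There are O(N) splits in all. The 3-cycles of a planar graph can be listed in linear time [3]. So in O(N²) time both theorems reduce to prime pairs. Polygons with at most four vertices are trivial and have excess 0.

## 3. The lower bound

In this section the pair is prime and N ≥ 5. Then G contains no K₄, since its four 3-cycles would be faces making up the whole sphere. In particular, every vertex has degree at least 4.

Call a vertex *light* if its degree is 4, and *heavy* otherwise. Call an edge *light* if both its ends are light. Let h be the number of heavy vertices and Λ the number of light edges.

**Lemma 4.** We have κ ≥ 1, h ≤ 3κ and Λ ≥ N − 5κ.

*Proof.* Fix a shortest sequence. Call a diagonal *extra* if it occurs in the sequence but is not in G. By (F1), there are exactly κ extra diagonals.

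Each flip involves four triangles: it destroys two and creates two. By (F1), each face is involved in exactly one flip, and every other triangle that occurs is involved in exactly two. By primality, each of these other triangles has an extra edge.

No flip involves three faces, since they would span a K₄. Call a flip involving exactly i faces an *i-flip*, and let tᵢ be the number of i-flips. Then

t₀ + t₁ + t₂ = N − 3 + κ and t₁ + 2t₂ = 2N − 4.

It follows that

2t₀ + t₁ = 2κ − 2 and t₂ ≥ N − κ − 1.  (1)

In particular κ ≥ 1.

Consider a 2-flip with faces axy and bxy. Its other triangles are abx and aby. Call them its *ends* at x and at y. Each end has exactly one extra edge, namely ab. Call an end *closed* if the other flip involving that triangle is also a 2-flip, and *open* otherwise.

We bound the number of open ends. Suppose a 1-flip has face xyz and fourth vertex v. Each of its other three triangles has an extra edge, so at least two of vx, vy, vz are extra. Hence at most two of its triangles have exactly one extra edge. A 0-flip has at most four such triangles. So the number of open ends is at most

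2t₁ + 4t₀ = 4κ − 4.

Now let abx be a closed end of the 2-flip on a, b, x, y. The other 2-flip also has abx as an end, with extra edge ab. Its faces are therefore axy′ and bxy′ for some y′ ≠ y. These four faces close up around x, so x is light. The two flips account for all faces at x, so there are at most two ends at x.

There are at least 2t₂ − (4κ − 4) closed ends. By (1), the number of light vertices is therefore at least

t₂ − (2κ − 2) ≥ N − 3κ + 1.

Finally, at least t₂ − (4κ − 4) ≥ N − 5κ + 3 of the 2-flips have both ends closed. For each of them the edge xy is light. Different flips give different edges, because xy determines the two faces. ∎

If some vertex z has degree at least N − 2, then passing through the fan at z costs

2N − 4 − deg z ≤ N − 2 = n + 1

flips. This is optimal because κ ≥ 1. **From now on we assume that all degrees are less than N − 2.**

**Lemma 5.** Every component of the subgraph induced by the light vertices is a single vertex or the interior of a path x₀,…,x_ℓ with the following properties:

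- ℓ ≥ 3, and x₀ and x_ℓ are distinct heavy vertices;
- there are heavy vertices a ≠ b off the path such that the faces at each edge xᵢ₋₁xᵢ are axᵢ₋₁xᵢ and bxᵢ₋₁xᵢ.

*Proof.* Let xy be a light edge with faces axy and bxy. Let x′ and y′ be the fourth neighbours of x and y. They are distinct, since otherwise a, x, y, x′ span a K₄.

Suppose that a is light. Its neighbours are then x′, x, y, y′, so x′y′ is an edge and bx′y′ is a face. This makes G the octahedron, which our degree assumption excludes. So a is heavy, and likewise b.

Thus the only other edge at y that can be light is yy′, and its two faces again contain a and b. The same holds at x. The component is therefore a path or a cycle, with the same a and b throughout.

If it is a path, extend it by one edge at each end. Neither the component nor this extension can be a cycle, because then G would be a bipyramid with deg a = N − 2. ∎

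Call such a path a *run* of length ℓ with *hubs* a and b. It contains ℓ − 2 light edges, so

Λ = Σ_runs (ℓ − 2).  (2)

Each of the 2ℓ faces along a run contains one of its light vertices. Light vertices of different runs are not adjacent. Hence **different runs have no face in common**.

## 4. Passing through a fan, with shortcuts

Suppose the vertices of a polygon carry increasing integer labels along the boundary. Identify an edge uw, where u < w, with the interval [u,w]. It has *length* w − u and *passes over* the vertices strictly between u and w. The part of a triangulation with all vertices in [u,w] lies *beneath* this edge.

A triangle u < v < w has *middle* v, *span* [u,w] and *lower edges* uv and vw. In a triangulation A, every vertex v other than the first and last is the middle of exactly one triangle. The span of that triangle is the *A-span of v*. It is contained in every edge of A that passes over v.

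Let A and B be any two triangulations of a polygon, and let Δ(A,B) be the number of triangles of A that are not in B.

A *chain* is a boundary path x₀,…,x_ℓ with ℓ ≥ 2, together with two *hubs* a ≠ b off the path, such that for all i,

axᵢ₋₁xᵢ is a triangle of A and bxᵢ₋₁xᵢ is a triangle of B.

Its *window* is the closed boundary arc between a and b that avoids the path.

**Lemma 6.** Suppose we are given chains of lengths ℓ₁,…,ℓ_m, where m ≥ 0. Suppose that no two share a triangle and that all their windows contain a vertex z. Then we can construct a flip sequence from A to B of length at most

2Δ(A,B) − Σᵢ(ℓᵢ − 2).

*Proof.* Cut along all common diagonals. No diagonal at an inner vertex of a chain is common, so each chain lies in one piece, together with its hubs.

If z is not a vertex of a piece, replace it by an endpoint of the side that separates it from that piece. This endpoint lies in the window of every chain in the piece. We may therefore assume that A and B have no common diagonal or triangle.

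Label the vertices 0,…,M with z = 0. Call a triangle *low* if it avoids 0.

If z is a hub of a chain of length ℓ, then ℓ triangles of that chain are not low. Discard all such chains. It now suffices to use one flip for each low triangle of A or B, minus ℓ − 2 for each remaining chain.

Each remaining chain has its hubs on opposite sides in the linear order. Number its vertices so that x₀ is the end nearer to b.

We maintain a triangulation in which the neighbours of 0 form a path from 1 to M, called the *front*. Each front edge is coloured A or B. An edge coloured A belongs to A, and the current triangulation agrees with A beneath it. The same holds for B. Sides of the polygon are always coloured B.

Start with A, colouring every front diagonal A, and apply the following moves.

1. If the triangle directly beneath an A-coloured edge belongs to no chain, flip that edge. The triangle's lower edges join the front, coloured A unless they are sides.
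2. If consecutive B-coloured edges uv and vw are the lower edges of a triangle of B, flip 0v to uw. Colour uw with B.
3. Suppose the front contains bx₀ coloured B and x₀a coloured A, for some chain. Flip 0x₀ to ab. For i = 1,…,ℓ, flip axᵢ₋₁ to bxᵢ. Then flip ab to 0x_ℓ. The new front edges are bx_ℓ, coloured B, and x_ℓa, coloured A unless it is a side.

Move 1 removes one low triangle from the region beneath the A-coloured edges. Move 2 adds one low triangle to the region beneath the B-coloured edges. Move 3 does both for ℓ triangles, using ℓ + 2 flips instead of 2ℓ. Each chain lies wholly beneath one A-coloured edge until move 3 is applied to it.

It remains to show that some move is available until B is reached. Suppose move 1 is unavailable. Then every A-coloured front edge is the edge x₀a of a chain lying beneath it.

For such an edge e, put ê = x₀x₁. For a B-coloured edge e, put ê = e. Consider the triangle of B that has ê as a lower edge.

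- If it contains 0, call e *finished*. This is possible only when e is coloured B.
- Otherwise its middle is an endpoint of e, and we say that e *points to* that endpoint.

If all front edges are finished, we have reached B. Otherwise take a maximal stretch of unfinished edges. The two extreme vertices of this stretch are adjacent to 0 in B, so neither is the middle of a low triangle of B. Thus the first edge points right and the last points left.

Hence two consecutive edges e and f point to their common vertex. Then ê and f̂ are the lower edges of the same triangle of B.

The edges e and f cannot both be coloured A, since that triangle would then belong to two chains. If both are coloured B, move 2 applies. If their colours differ, move 3 applies. ∎

## 5. Five flip sequences

Return to the prime pair (T,T′). Fix a constant K = 2^J with J ≥ 2, put η = J/K, and assume N ≥ K². All constants in O(ηN) below are absolute.

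Call a run *mixed* if one of its edges is a diagonal. Every other run is a chain for (T,T′). Indeed, consecutive faces containing a given hub then share a diagonal, so they lie in the same triangulation. For these runs, let a be the hub in T and b the hub in T′.

An ear of T contains two sides of the polygon, while a face contains at most one run edge. So some side belongs to no run. Label the vertices 0,…,N − 1 so that this side joins N − 1 to 0.

A run that is not mixed now has consecutive labels and is of exactly one of three kinds:

- *crossing*, if it lies between a and b;
- *shrinking*, if b lies between it and a;
- *growing*, if a lies between it and b.

Split the sum (2) accordingly:

Λ = Λ_mix + Λ_cr + Λ_sh + Λ_gr.

### 5.1 Crossing and mixed runs

**Lemma 7.** We can construct sequences of lengths at most 2N − Λ_cr and 2N − Λ_mix.

*Proof.* The window of every crossing run contains 0. So Lemma 6 gives the first sequence.

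For the second, we make flips in both T and T′. Consider a mixed run of length ℓ in which j ≥ 1 edges are diagonals.

Flipping such a diagonal xy in its own triangulation creates abx and aby. Suppose the next edge yy′ of the run is a side. That triangulation contains aby and one of the two faces at yy′. One more flip replaces these by aby′ and the other face at yy′. That face is now common to both triangulations.

Continue in this way from each diagonal forwards along the run, stopping before the next diagonal or at the end. From the first diagonal, also proceed backwards. This uses ℓ flips and makes ℓ − j faces common.

At each of the j − 1 vertices x where a forward sweep meets the next diagonal, the triangle abx is created twice and never destroyed. It must therefore be created once in each triangulation, and it too is common. In total, ℓ flips produce ℓ − 1 common triangles.

These flips destroy only faces of the run and triangles created for that run. So different runs do not interfere. Their common triangles are distinct, since each contains a light vertex of its own run and of no other.

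Finish by applying Lemma 6 with no chains. Each run saves 2(ℓ − 1) − ℓ = ℓ − 2 flips. ∎

### 5.2 Vertices with short spans

Let L be the number of vertices whose T-span and T′-span both have length less than K.

**Lemma 8.** We can construct a sequence of length at most 2N − L + κ + 4N/K.

*Proof.* Divide 1,…,N − 1 into blocks of K² consecutive vertices, with the last block possibly shorter. Call a diagonal *internal* if its ends lie in one block. Call a vertex *covered* in a triangulation if an internal diagonal passes over it.

Let c and c′ be the numbers of vertices covered in T and in T′. These equal the numbers of internal diagonals, since every diagonal is the span of exactly one vertex. Let c″ be the number of vertices covered in both.

A vertex counted by L is covered in both unless it is among the first or last K vertices of its block. Hence c″ ≥ L − 4N/K.

Cut T along its internal diagonals and apply (F3) to the piece containing 0. With at most n − c flips, all non-internal diagonals become incident to 0. Do the same in T′ with at most n − c′ flips.

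Let X range over the intervals [u,w], with w ≥ u + 2, such that u and w are covered in neither triangulation and every vertex between them is covered in at least one. Each X lies in a block. Writing |X| for its number of vertices, we have

Σ_X (|X| − 2) = c + c′ − c″.

The two modified triangulations differ only inside the polygons X ∪ {0}. Inside such a polygon they are the images of T and T′ under the collapse of the complement of X. Solve each of these instances of bounded size exactly, and let d_X be its distance.

To bound Σ d_X, apply these collapses to a shortest sequence from T to T′. A flip survives for X only if at least three of its vertices lie in X. Different intervals X share at most one vertex, so each flip survives for at most one X.

At most κ surviving flips insert an extra diagonal. Every other surviving flip inserts a diagonal of T′, which is never removed. Its image is therefore inserted permanently. For a given X this happens at most |X| − 2 times, the number of diagonals in a triangulation of X ∪ {0}. Therefore

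Σ_X d_X ≤ κ + c + c′ − c″.

The total length is at most 2n + κ − c″. ∎

### 5.3 Shrinking and growing runs

The windows of the shrinking runs need not have a common vertex, so we must apply Lemma 6 many times. The difficulty is to keep the total number of changed triangles small.

Let σ be the number of triangles of T that lie in shrinking runs and have span shorter than K.

**Lemma 9.** We can construct a sequence of length at most

2N − Λ_sh + σ + 2h + O(ηN).

*Proof.* **Step 1: remove the other light vertices.**

Suppose a vertex v lies in at most four triangles, counted over both triangulations. It then lies on at most two diagonals in total. Let u be a boundary neighbour of v.

In each triangulation, replace the fan at v by the fan at u on the same vertices. This takes at most two flips in total and produces a common ear at v. Deleting this ear has the effect of collapsing the side uv.

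Triangles avoiding v are unchanged. If u and v lay in r and s ≤ 4 triangles, then u now lies in r + s − 4 ≤ r. No other vertex gains triangles either.

We can therefore remove, one at a time, all light vertices except 0, N − 1 and the inner vertices of shrinking runs. Let (R,R′) be the resulting pair, on N′ vertices. The cost is at most 2(N − N′).

The shrinking runs are still chains. We keep the original labels, and all lengths refer to these labels.

**Step 2: choose checkpoints.**

The *rank* of a triangle of R with span [l,r] is ⌊log₂(r − l)⌋. Root the dual tree of R at the triangle with span [0,N − 1]. A triangle has at most one child of its own rank. So the triangles of each rank form vertical paths, whose maximal instances we call *strands*.

The top spans of different strands of rank j have disjoint interiors. There are thus at most N/2^j such strands. From now on we consider only strands of rank at least J. They satisfy

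Σ_strands rank ≤ Σ_{j≥J} jN/2^j = O(ηN).  (3)

Number the vertices of a shrinking chain so that x₀ is nearest to the hubs. Up to reflection,

a < b < x₀ < ⋯ < x_ℓ.

The window is then [a,b]. The chain's triangles in R have spans [a,x₁],…,[a,x_ℓ], and each is the parent of the previous one. Call [a,x₀] the *base* of the chain.

From each shrinking run, drop the edges whose triangles in R have rank less than J. Cut the rest of the run wherever the rank changes, and keep the resulting chains of length at least 2.

Each cut occurs at the top of a different strand and lowers Σ(ℓ − 2) by 2. By (3), the retained chains satisfy

Σ(ℓ − 2) ≥ Λ_sh − σ − O(ηN).  (4)

In each strand, list the retained chains from bottom to top. Divide them greedily into groups 1,…,m, extending a group for as long as its windows have a common vertex.

For 2 ≤ g ≤ m, let γ_g be the base of the first chain of group g. This is the span of a triangle of the same strand. Let γ_{m+1} be the top span of the strand, including when m = 0.

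Call all these spans *checkpoints*, and assign group g to the checkpoint γ_{g+1}. The triangles of the group lie beneath this checkpoint, and its triangles in R lie beneath no smaller checkpoint.

The checkpoints form a tree under inclusion, with root [0,N − 1]. For 2 ≤ g ≤ m, the parent of γ_g is γ_{g+1}.

**Step 3: define a triangulation beneath each checkpoint.**

For a checkpoint α = [l,r], let H(α) be the set of vertices strictly between l and r whose R′-span is not contained in α. Equivalently, no edge of R′ contained in α passes over them.

The triangles of R′ with span contained in α cover the region beneath α, except for the polygon on {l} ∪ H(α) ∪ {r}. We triangulate this polygon by a Cartesian tree, as follows.

Let ν(j) be the exponent of 2 in j. Give l and r infinite priority. If v ∈ H(α) has predecessor v⁻ in {l} ∪ H(α), give v the priority

max{ν(j) : j is an integer and v⁻ < j ≤ v}.

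Between two integers with the same value of ν lies one with a larger value. Consequently, between two vertices of H(α) with equal priority lies one with higher priority.

For each v ∈ H(α), take the triangle formed by v and the nearest vertex of higher priority on each side. Call it the *filler* of v. The fillers triangulate the polygon, as one sees by splitting recursively at the unique inner vertex of highest priority.

Let U_α consist of these fillers and the triangles of R′ with span contained in α.

Start with R and process the checkpoints in order of increasing length. At α, replace the current triangulation beneath α by U_α. The last step produces R′.

Just before step α, the R-triangles of the group assigned to α are still present. Just after it, their R′-triangles are present, because their spans lie in α. The group's windows have a common vertex. So we can carry out the step by Lemma 6 using this group, or using no chains if no group is assigned.

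Let Δ_α be the number of triangles replaced at step α. By (4), the total length, including Step 1, is at most

2(N − N′) + 2Σ_α Δ_α − Λ_sh + σ + O(ηN).  (5)

**Step 4: count the replaced triangles.**

Follow the triangle with middle v through the checkpoints. It begins as a triangle of R, may pass through some fillers, and ends as a triangle of R′. Once it reaches the last stage, it does not change again.

An inner vertex of a shrinking run has its R′-span inside its R-span. It therefore belongs to no H(α). By Step 1, only originally heavy vertices can have fillers. Hence

Σ_α Δ_α ≤ N′ + h + F,  (6)

where F counts changes from one filler to a different filler.

Such a change occurs between a checkpoint γ and its parent α, at a vertex of

S_γ = H(γ) ∩ H(α).

We prove two claims about these sets.

*Claim A. At most O(log |γ|) vertices of S_γ change their filler, where |γ| is the length of γ.*

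Suppose v ∈ H(γ)∖H(α). Its R′-span lies in α and extends beyond one end of γ. It thus passes over all vertices between v and that end, and none of them belongs to H(α). So S_γ consists of consecutive elements of H(γ).

It also consists of consecutive elements of H(α), being the part of H(α) in the interior of γ.

Delete the first element of S_γ. The remaining elements have the same predecessors, and hence the same priorities, in H(γ) and H(α). Any of them with a higher-priority remaining element on each side keeps its filler.

The others are left-to-right or right-to-left maxima. In each direction these have distinct priorities. The function ν takes at most log₂|γ| + 2 values on the positive integers in γ. This proves Claim A.

*Claim B. In each strand, S_γ is empty for γ = γ_g with 2 ≤ g < m.*

Suppose v ∈ H(γ_g) ∩ H(γ_{g+1}). Take any chain of group g, or the first chain of group g + 1. Up to reflection, its base satisfies

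γ_g ⊆ [a,x₀] ⊆ γ_{g+1}.

So a < v < x₀. The edge [b,x₀] of R′ lies in γ_{g+1} and therefore does not pass over v. Thus v lies in the window [a,b].

All these windows contain v, contradicting the maximality of group g. This proves Claim B.

By Claim B, at most two checkpoints per strand contribute to F. By Claim A, each contributes O(rank). Hence F = O(ηN) by (3). Substituting (6) into (5) proves the lemma. ∎

Exchanging T and T′ gives a fifth sequence, of length at most

2N − Λ_gr + σ′ + 2h + O(ηN).

Here σ′ counts the triangles of T′ in growing runs with span shorter than K.

The middle vertex of a triangle counted by σ has its T′-span strictly inside its T-span, and both spans are shorter than K. For σ′ the strict containment is reversed. These middle vertices are therefore all distinct, and

σ + σ′ ≤ L.  (7)

## 6. Proof of Theorem 1

Split the input into prime pairs. Solve pairs with fewer than K² vertices exactly. Solve pairs with a vertex of degree at least N − 2 optimally as in Section 3.

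For each remaining pair, construct the five sequences of Section 5 and the sequence of length at most 2n given by (F3). None of these constructions requires knowing κ. Output the shortest, and let C be its length.

Adding the five bounds and using (7) gives

5C ≤ 10N − Λ + 4h + κ + O(ηN).

By Lemma 4, and since N = n + 3 ≥ K²,

5C ≤ 9n + 18κ + O(ηn).

Also C ≤ 2n, so (9/2)C ≤ 9n. Adding the last two inequalities gives

(19/2)C ≤ 18(n + κ) + O(ηn).

Since d = n + κ, we obtain C ≤ (36/19 + O(η))d. Choose K large enough that the error term is at most ε. Additivity of d transfers this bound to the original pair.

For fixed K, the exact computations involve only polygons of bounded size. There are O(N) checkpoints and O(N) flips in total. Each U_α, and each move of Lemma 6, can be found in O(N) time. The running time is therefore O(N²). ∎

## 7. Proof of Theorem 2

**Lemma 10.** Suppose a pair without common diagonals has a chain with at least 3k + 1 inner vertices. Lengthen the chain by subdividing one of its sides. Then the old pair has excess at most k if and only if the new pair does.

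*Proof.* Subdivision increases n by one. The resulting pair does not depend on which side of the chain is subdivided.

Take a sequence for the new pair and collapse a side of the chain. This gives a sequence for the old pair. At least one flip is lost, because the triangle on that side must change. So the old excess is at most the new one.

Conversely, suppose the old pair has excess at most k, and fix a shortest sequence. For each extra diagonal, mark its endpoints and the inner vertex of the chain that it cuts off as an ear, if there is one. At most 3k inner vertices are marked, so some inner vertex x is unmarked.

The diagonal joining the two neighbours of x crosses both ax and bx. If it occurred, it would be extra and x would be marked. So x always lies on a diagonal, and the only possibilities are ax and bx.

Therefore the flip inserting bx replaces axx′ by bxx′, for a boundary neighbour x′ of x. By (F1), axx′ is present at all earlier times and bxx′ at all later times.

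Subdivide xx′ by a vertex y. Join y to a before this flip and to b after it. Replace the flip by the two flips ax′ → by and ay → bx. This solves the new pair with one more flip. ∎

**The kernel.** Split the input into prime pairs. The excess is additive under these splits.

Discard pairs with at most four vertices. Each remaining pair with a vertex of degree at least N − 2 has excess 1, so discard it and decrease k by one. Reject if k becomes negative. By Lemma 4, we may also reject if the remaining pairs have more than 3k heavy vertices in total.

By Lemma 5, every component of light vertices has four distinct heavy neighbours. Contracting each component gives a simple planar bipartite graph between the components and the heavy vertices. If a pair has q components, then 4q ≤ 2(q + h), so q ≤ h.

A run has at most one diagonal of T among its edges, because such an edge is the only diagonal of T crossing ab. The same holds for T′. So a run consists of at most two diagonals and three boundary paths. Each of these paths with at least two edges is a chain.

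Using Lemma 10, shorten every such chain that has more than 3k + 1 inner vertices until it has exactly that many. This preserves the answer.

There are now O(k) heavy vertices and O(k) components of O(k) vertices each. Glue the pairs along sides, which become common diagonals. This gives one equivalent instance with O(k²) vertices.

**The algorithm.** Whenever a flip creates a diagonal of the target, perform it. By (F1), this preserves the excess.

When no such flip exists and the target has not been reached, the first flip of any shortest sequence lowers the excess by one. Branch over all O(k²) flips of non-common diagonals, allowing at most k branchings along each path. The search has (O(k²))^k = 2^{O(k log k)} leaves. ∎

We make no claim that 36/19 is the best possible ratio. Whether rotation distance admits a polynomial-time approximation scheme is not settled here.
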